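\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\partial}

\begin{document}

\title{Completeness of the dressing chain method\\ for the coupled systems of the Volterra lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.} Two Davey--Stewartson type coupled systems related to the two-dimensional Volterra lattice are considered. For the first system the general smooth solution is expressed through a linear integral equation. It is proved that every smooth solution of this system on a compact box is a limit, with all derivatives, of explicit rational solutions generated by finite reductions of the lattice. For the second system, which depends symmetrically on $x$ and $y$, a similar approximation is obtained for every analytic solution near each point, and for every entire solution on each compact set.
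\end{quote}

\section{Introduction}

Integrable two-dimensional lattices serve as dressing chains for coupled systems of the Davey--Stewartson type \cite{LSY}, \cite{SY}. Habibullin and Khakimova \cite{HK} turned this duality into an algorithm. One cuts the lattice off to a Darboux integrable system, solves that system, and determines how its arbitrary functions depend on time. The algorithm was later applied to the Ishimori equation \cite{GH} and, with the Toda chain $A_2$, to the Davey--Stewartson I equation \cite{HK25}. An earlier construction of this kind is due to Leznov and Yuzbashyan \cite{LY}. These works produce particular solutions. They do not determine how large a part of the set of all solutions can be reached.

We study this question for the main example of \cite{HK}, the Volterra chain
\begin{equation}\label{chain}
u_{n,y}=u_n(v_{n+1}-v_n),\qquad v_{n,x}=v_n(u_n-u_{n-1}).
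\end{equation}
Its first coupled system is
\begin{equation}\label{cs1}
u_t=u_{xx}+(u^2+2uV)_x,\qquad v_t=-v_{xx}+(V^2)_y+2(uv)_x,\qquad V_y=v_x.
\end{equation}
The second one contains two constants with $\lambda\mu\ne0$:
\begin{equation}\label{cs2}
\begin{aligned}
u_s&=\lambda(u_x+u^2+2uV)_x+\mu\big(u_{yy}+(U^2)_x+2(uv)_y\big), &U_x&=u_y,\\
v_s&=\lambda\big(-v_{xx}+(V^2)_y+2(uv)_x\big)+\mu(-v_y+v^2+2vU)_y, &V_y&=v_x.
\end{aligned}
\end{equation}
The reduction of length $m+1$ consists of the equations \eqref{chain} for $0\le n\le m$, with $u_{-1}=v_{m+1}=0$. Its general solution was found in \cite{LSS}. Theorems 4.1 and 5.1 of \cite{HK} use the length one. They give solutions of \eqref{cs1} and \eqref{cs2} with two arbitrary functions of one variable, all of which obey the constraint $u_y+v_x=0$.

The aim of this work is to show that the method is complete once reductions of unbounded length are admitted. We prove three statements.
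\begin{enumerate}
\item \emph{Every} smooth solution of \eqref{cs1} on a compact box is given by a linear integral equation whose data solve linear heat equations (Theorem~\ref{general}).
\item Every holomorphic solution of \eqref{cs2} on a polydisc is a uniform limit of rational solutions coming from finite reductions, on a polydisc that is smaller by a factor independent of the solution (Theorem~\ref{analytic}).
\item Every smooth solution of \eqref{cs1} on a compact box is a $C^\infty$ limit of such rational solutions on the whole box (Theorem~\ref{smooth}).
\end{enumerate}
No smallness, decay or boundary conditions are assumed. The rational solutions are written through determinants built from heat polynomials. For \eqref{cs2} we treat analytic solutions only.

\section{Linear problem for the coupled systems}

All functions are smooth on a real box, or holomorphic on a polydisc, centred at the origin. System \eqref{cs1} is regarded as the case $\lambda=1$, $\mu=0$, $s=t$. In this case $U$ and the function $B$ below play no role.

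We use the linear problem of the Davey--Stewartson system,
\begin{equation}\label{lin}
\begin{aligned}
\gamma_y&=p\alpha, &\gamma_s&=-\lambda(\gamma_{xx}+A\gamma)+\mu(p\alpha_y-p_y\alpha),\\
\alpha_x&=q\gamma, &\alpha_s&=\mu(\alpha_{yy}+B\alpha)+\lambda(q_x\gamma-q\gamma_x),
\end{aligned}
\end{equation}
together with the conditions
\begin{equation}\label{AB}
A_y=-2(pq)_x,\qquad B_x=-2(pq)_y.
\end{equation}
These equations are invariant under the involution
\begin{equation}\label{inv}
x\leftrightarrow y,\quad \lambda\leftrightarrow-\mu,\quad \gamma\leftrightarrow\alpha,\quad p\leftrightarrow q,\quad A\leftrightarrow B.
\end{equation}
Suppose that $\alpha$ and $\gamma$ have no zeros and put
\begin{equation}\label{uv}
u=\frac{\alpha_x}{\alpha},\qquad U=\frac{\alpha_y}{\alpha},\qquad v=-\frac{\gamma_y}{\gamma},\qquad V=-\frac{\gamma_x}{\gamma}.
\end{equation}
Then $pq=-uv$, and the time equations in \eqref{lin} become
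\begin{align*}
(\ln\alpha)_s&=\lambda(u_x+u^2+2uV)+\mu(U_y+U^2+B),\\
-(\ln\gamma)_s&=\lambda(-V_x+V^2+A)+\mu(-v_y+v^2+2vU).
\end{align*}
Differentiating the first in $x$ and the second in $y$, we see that the coupled system is equivalent to \eqref{AB}.

Conversely, let a solution of \eqref{cs2} be given. We find $\alpha,\gamma$ from \eqref{uv} and define $p,q,A,B$ by \eqref{lin}. For \eqref{cs1} we find $\alpha$ instead from the compatible equations
\begin{equation}\label{norm}
\alpha_x=u\alpha,\qquad \alpha_t=(u_x+u^2+2uV)\alpha,\qquad \alpha(0,y,0)=1.
\end{equation}
Finally, the identities $\alpha_{xs}=\alpha_{sx}$ and $\gamma_{ys}=\gamma_{sy}$ give
\begin{equation}\label{DS}
q_s=\lambda(q_{xx}+Aq)+\mu(q_{yy}+Bq),\qquad -p_s=\lambda(p_{xx}+Ap)+\mu(p_{yy}+Bp).
\end{equation}
Thus we have the following statement.

\begin{lemma}\label{gauge}
The solutions of the coupled systems are exactly the functions \eqref{uv}, where $\alpha,\gamma$ have no zeros and \eqref{lin}, \eqref{AB} hold. In this case \eqref{DS} holds as well.
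\end{lemma}

\section{Exact solutions from finite reductions}

We start from the known Gram type formulas \cite{FS}, \cite{GN}, and check them in our notation. Let the columns $a(x,s)$, $b(y,s)$ and the rows $\ta(x,s)$, $\tb(y,s)$ of size $N$ satisfy
\begin{equation}\label{heat}
\begin{aligned}
a_s&=\lambda(a_{xx}+A_0a), &\ta_s&=-\lambda(\ta_{xx}+A_0\ta),\\
b_s&=-\mu(b_{yy}+B_0b), &\tb_s&=\mu(\tb_{yy}+B_0\tb),
\end{aligned}
\end{equation}
with scalar potentials $A_0(x,s)$, $B_0(y,s)$. Then the equations
\begin{equation}\label{Om}
\Omega_x=a\ta,\qquad \Omega_y=b\tb,\qquad \Omega_s=\lambda(a_x\ta-a\ta_x)+\mu(b\tb_y-b_y\tb)
\end{equation}
are compatible and determine a matrix $\Omega$ from its value at the origin. The involution \eqref{inv} interchanges $(a,\ta,A_0)$ and $(b,\tb,B_0)$. Where $\Omega$ is invertible, put
\begin{gather*}
\kappa=\ta\Omega^{-1},\qquad \nu=\tb\Omega^{-1},\qquad p=-\kappa b,\qquad q=-\nu a,\\
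A=A_0+2(\ln\det\Omega)_{xx},\qquad B=B_0+2(\ln\det\Omega)_{yy}.
\end{gather*}
Then $\kappa_y=p\nu$ and $\nu_x=q\kappa$. The function $\sigma=\kappa a=(\ln\det\Omega)_x$ satisfies $\sigma_y=-pq$, which gives \eqref{AB}. Differentiation yields
\begin{gather*}
\ta_x\Omega^{-1}=\kappa_x+\sigma\kappa,\qquad
\ta_{xx}\Omega^{-1}=\kappa_{xx}+\sigma\kappa_x+(2\sigma_x+\sigma^2-\kappa a_x)\kappa,\\
\tb_y\Omega^{-1}=\nu_y+(\nu b)\nu,\qquad \kappa b_y=-p_y-p\,(\nu b).
\end{gather*}
Substituting these relations into $\kappa_s=\ta_s\Omega^{-1}-\kappa\Omega_s\Omega^{-1}$ we get
\[
\kappa_s=-\lambda(\kappa_{xx}+A\kappa)+\mu(p\nu_y-p_y\nu).
\]
Differentiating $p=-\kappa b$ in $s$ now gives the equation \eqref{DS} for $p$. The equations for $\nu$ and $q$ follow by the involution. Hence, for any constant column $\e$, the functions
\begin{equation}\label{gram}
\gamma=\ta\,\Omega^{-1}\e,\qquad \alpha=\tb\,\Omega^{-1}\e
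\end{equation}
solve \eqref{lin}. We call \eqref{gram}, \eqref{uv} a \emph{Gram solution}. It is \emph{regular} on a set if $\det\Omega$, $\alpha$, $\gamma$ have no zeros there.

Now let $A_0=B_0=0$ and let $a,\ta,b,\tb$ be polynomials. We show that generically the dressing chain of this solution terminates. Write $a^{(i)}=\p_x^ia$ and $\tb^{(j)}=\p_y^j\tb$. For $0\le n\le N$ define a column $\omega_n$ and scalars $c_{ni}$ by the linear system
\begin{equation}\label{omn}
\Omega\omega_n=\e+\sum_{i<n}c_{ni}a^{(i)},\qquad \tb^{(j)}\omega_n=0\quad(j<n).
\end{equation}
Put $c_0=-\gamma$, $c_n=c_{n,n-1}$ for $n\ge1$, and $d_n=\tb^{(n)}\omega_n$. We call the data \emph{nondegenerate} if none of the following functions vanishes identically: the determinants of the systems \eqref{omn}, the $c_n$ with $n\le N$, the $d_n$ with $n<N$, and the images of all these under the involution.

Differentiate \eqref{omn} in $x$. The columns $\omega_{n,x}$ and $(c_n/c_{n+1})(\omega_{n+1}-\omega_n)$ are both annihilated by $\tb^{(j)}$, $j<n$. The matrix $\Omega$ maps both to $c_na^{(n)}$ modulo the $a^{(i)}$ with $i<n$. So they coincide, and multiplication by $\tb^{(n)}$ gives
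\[
u_n:=(\ln d_n)_x=-c_n/c_{n+1},\qquad 0\le n<N.
\]
Next differentiate \eqref{omn} in $y$ for $n\ge1$, using $\tb\omega_n=0$. With $c_{n-1,n-1}:=0$, the two collections
\[
(\omega_{n,y},\ \p_yc_{ni}),\qquad \frac{d_n}{d_{n-1}}(\omega_n-\omega_{n-1},\ c_{ni}-c_{n-1,i})
\]
solve one and the same linear system. Hence the functions $v_n:=-(\ln c_n)_y$ satisfy $v_n=-d_n/d_{n-1}$ for $1\le n\le N$.

These formulas imply the first equation \eqref{chain} for $0\le n<N$ and the second for $0<n<N$. Moreover $(u_0,v_0)=(u,v)$, and $v_N=0$ because $\omega_N=0$. The involution acts on the chain by $u_n\leftrightarrow-v_{-n}$. It supplies the remaining equations for $-N<n\le0$, with $u_{-N}=0$.

Polynomial data of bounded degree, together with $\Omega(0)$ and $\e$, form a finite-dimensional linear space. Nondegeneracy holds whenever a certain polynomial on this space is nonzero. If the degree bound is at least $N-1$, this polynomial is not identically zero. Indeed, at the origin take $\Omega=I$ and $\e=(1,\dots,1)^T$, and let the $i$-th derivatives of $a,b,\ta^T,\tb^T$, $i<N$, be the $(i+1)$-th basis vector. Then $c_n=-1$ for $n\le N$ and $d_n=1$ for $n<N$. We arrive at the following result.

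\begin{theorem}\label{finite}
For nondegenerate polynomial data, formulas \eqref{gram}, \eqref{uv} give a rational solution of the coupled system. For it $(u,v)$ is the middle pair of a solution of the reduction of length $2N-1$. Any polynomial data become nondegenerate after an arbitrarily small perturbation.
\end{theorem}

We call these solutions \emph{rational chain solutions}. The nonlocalities are given by \eqref{uv}, so their constants of integration need not be those chosen in \cite{HK}.

\medskip\noindent\textbf{Example.} Take $N=1$ and $\ta=\tb=\e=1$. Then $\alpha=\gamma=1/\Omega$ with $\Omega_{xy}=0$ and $\Omega_s=\lambda\Omega_{xx}-\mu\Omega_{yy}$. These Gram solutions are the ones found in Theorems 4.1 and 5.1 of \cite{HK}.

\section{General solution of the first coupled system}\label{sgen}

Let $\Pi$ be a compact box, and let $Q$ and $J$ be its projections to the $(x,t)$-plane and the $y$-axis. For functions on $Q$ put
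\[
[f,g]=\int_0^xfg\,dx'+\int_0^t(f_xg-fg_x)\big|_{x=0}\,dt'.
\]
If
\begin{equation}\label{fg}
f_t=f_{xx}+Af,\qquad g_t=-g_{xx}-Ag,
\end{equation}
then $[f,g]_x=fg$ and $[f,g]_t=f_xg-fg_x$.

Take any smooth solution of \eqref{cs1} on $\Pi$ and the functions of Lemma~\ref{gauge}. We normalize $\alpha$ by \eqref{norm}, so that $\alpha=1+[q,\gamma]$, and take $\gamma>0$. For each $y$, the pair $(q,p)$ solves \eqref{fg}. The relation $A_y=-2(pq)_x$ says that $y$ is the time of a squared eigenfunction flow of the heat operator \cite{Oevel}, \cite{ANP}. We use this flow to transport $q$ and $p$ to the plane $y=0$.

For $\eta\in J$ define functions $f^y(\eta)$ and $g^y(\eta)$ on $Q$ by
\begin{equation}\label{transport}
\p_yf^y=q\,[f^y,p],\quad f^\eta(\eta)=q|_{y=\eta};\qquad
\p_yg^y=p\,[q,g^y],\quad g^\eta(\eta)=p|_{y=\eta}.
\end{equation}
These are linear ordinary differential equations in $y$ with bounded coefficients in each space $C^k(Q)$, $k\ge1$. So their solutions exist for all $y\in J$ and are smooth in all variables.

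We first check \eqref{fg}. Write $f=f^y(\eta)$, $M=[f,p]$ and $E=f_t-f_{xx}-Af$. Then $M_x=fp$ and $M_t=f_xp-fp_x+\int_0^xEp\,dx'$. Therefore
\[
E_y=qM_t-2q_xM_x-qM_{xx}+2(pq)_xf=q\int_0^xEp\,dx'.
\]
Since $E=0$ at $y=\eta$, we get $E\equiv0$. The argument for $g^y$ is the same with time reversed.

Now let $g$ solve the second equation \eqref{fg} and $g_y=pM'$, where $M'-[q,g]$ does not depend on $x,t$. Then
\[
(fg)_y=(MM')_x,\qquad (f_xg-fg_x)_y=(MM')_t.
\]
Both $[f,g]$ and $M$ vanish at $x=t=0$, so $\p_y[f,g]=MM'$. We apply this identity to $g=g^y(\zeta)$ and to $g=\gamma$, $M'=\alpha$. For
\[
\Gamma^y(\eta,\zeta)=[f^y(\eta),g^y(\zeta)],\qquad w^y(\eta)=1+[f^y(\eta),\gamma]
\]
it gives, together with \eqref{transport},
\begin{equation}\label{krein}
\begin{gathered}
\p_y\Gamma^y(\eta,\zeta)=\Gamma^y(\eta,y)\Gamma^y(y,\zeta),\qquad
\p_yg^y(\zeta)=g^y(y)\Gamma^y(y,\zeta),\\
\p_yw^y(\eta)=\Gamma^y(\eta,y)\,\alpha,\qquad w^y(y)=\alpha.
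\end{gathered}
\end{equation}
The first of these is the classical equation for the resolvent of an integral operator on a variable interval \cite{GK}.

From now on write $f=f^0$, $g=g^0$, $K=\Gamma^0$ and $\gamma_0=\gamma|_{y=0}$. Consider
\begin{align*}
D_\eta(\zeta)&=\Gamma^y(\eta,\zeta)-K(\eta,\zeta)-\int_0^yK(\eta,\xi)\Gamma^y(\xi,\zeta)\,d\xi,\\
D_*(\zeta)&=g^y(\zeta)-g(\zeta)-\int_0^yg(\xi)\Gamma^y(\xi,\zeta)\,d\xi.
\end{align*}
By \eqref{krein}, both satisfy $\p_yD(\zeta)=D(y)\Gamma^y(y,\zeta)$. Both vanish at $y=0$, so they vanish identically by Gronwall's inequality. The identity $D_\eta=0$ shows that $I-K$ has a right inverse on the interval between $0$ and $y$. By the Fredholm alternative it is invertible. Further,
\[
\p_y\Big(w^y(\eta)-\int_0^yK(\eta,\zeta)w^y(\zeta)\,d\zeta\Big)=D_\eta(y)\alpha=0,\quad
\p_y\Big(\gamma-\int_0^ygw^y\,d\zeta\Big)=D_*(y)\alpha=0.
\]
Thus $w=w^y$ is the unique solution of
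\begin{equation}\label{fred}
w(\eta)-\int_0^y[f(\eta),g(\zeta)]\,w(\zeta)\,d\zeta=1+[f(\eta),\gamma_0],
\end{equation}
and
\begin{equation}\label{sol}
\alpha=w(y),\qquad \gamma=\gamma_0+\int_0^yg(\zeta)w(\zeta)\,d\zeta.
\end{equation}

Conversely, let $f(\eta)$, $g(\eta)$ and $\gamma_0$ be given, solving \eqref{fg} with a potential $A_0(x,t)$. Here $\gamma_0$ solves the same equation as $g$. Suppose first that $f$ and $g$ are polynomials in $\eta$. Write $f=P\mathbf f$ and $g=\mathbf gP^T$ with the row $P=(1,\eta,\dots,\eta^{n-1})$. Put
\[
X=[\mathbf f,\mathbf g],\qquad Y=\int_0^yP^TP\,d\eta,\qquad \Phi=(1,0,\dots,0)^T+[\mathbf f,\gamma_0].
\]
Then $w=Pz$, where $(I-XY)z=\Phi$. Hence \eqref{sol} is the Gram solution with
\begin{gather*}
\Omega=\begin{pmatrix}I&-X&-\Phi\\-Y&I&0\\0&0&1\end{pmatrix},\quad
a=\begin{pmatrix}-\mathbf f\\0\\0\end{pmatrix},\quad
b=\begin{pmatrix}0\\-P(y)^T\\0\end{pmatrix},\quad
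\e=\begin{pmatrix}0\\0\\1\end{pmatrix},\\
\ta=(0,\mathbf g,\gamma_0),\qquad \tb=(P(y),0,0).
\end{gather*}
Indeed, $\Omega^{-1}\e=(z,Yz,1)^T$ and $\det\Omega=\det(I-XY)$.

In the general case we replace $f$ and $g$ by their Bernstein polynomials in $\eta$. These still solve \eqref{fg} and converge with all derivatives. The substitution $\eta=y\eta'$, $\zeta=y\zeta'$ turns \eqref{fred} into an equation in $C[0,1]$ that depends smoothly on $(x,y,t)$. If it is uniquely solvable on $\Pi$, then so are the approximating equations from some index on, and their solutions converge with all derivatives. We have proved the following theorem.

\begin{theorem}\label{general}
Let $\gamma_0(x,t)$ be smooth and positive, and put $A_0=-(\gamma_{0,t}+\gamma_{0,xx})/\gamma_0$. Let $f(x,t;\eta)$, $g(x,t;\eta)$ be smooth families of solutions of \eqref{fg} with the potential $A_0$. Assume that \eqref{fred} is uniquely solvable at each point of $\Pi$ and that the functions \eqref{sol} have no zeros. Then \eqref{uv} is a solution of \eqref{cs1}. Every smooth solution of \eqref{cs1} on $\Pi$ has this form. It is a $C^\infty$ limit of Gram solutions that are regular on $\Pi$ and have the potential $A_0$ and polynomial $b,\tb$.
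\end{theorem}

\section{Analytic solutions of the second coupled system}\label{san}

Let $\lambda\mu\ne0$ and $\mathcal D_R=\{|x|\le R,\ |y|\le R,\ |s|\le R^2\}\subset\mathbb C^3$. Let $p,q,A,B,\gamma,\alpha$ be holomorphic near $\mathcal D_R$ and satisfy \eqref{lin}, \eqref{AB}, \eqref{DS}. For the moment $\gamma$ and $\alpha$ may have zeros. We attach to this solution a sequence of functions of $s$, truncate the sequence, and realize each truncation by a Gram solution with $A_0=B_0=0$.

\medskip\noindent\textbf{Axis data.} For a Gram solution with zero potentials put
\[
\varphi_n=\kappa\,\p_x^na,\qquad \chi_n=\nu\,\p_x^na,\qquad \theta_n=\p_y\chi_n.
\]
The equations for $\kappa$ and $\nu$ give
\begin{equation}\label{rec}
\begin{aligned}
&2\varphi_{0,x}=A,\qquad \chi_0=-q,\qquad \theta_0=-q_y,\\
&2\lambda\varphi_{n+1,x}=\varphi_{n,s}+\lambda(\varphi_{n,xx}+A\varphi_n)-\mu(p\theta_n-p_y\chi_n),\\
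&\chi_{n+1}=\chi_{n,x}-q\varphi_n,\qquad \theta_{n+1}=\theta_{n,x}-q_y\varphi_n-pq\chi_n.
\end{aligned}
\end{equation}
This is the usual recursion for the coefficients of a formal wave function. For the given solution we \emph{define} $\varphi_n,\chi_n,\theta_n$ on the plane $y=0$ by \eqref{rec} and the conditions $\varphi_n|_{x=0}=0$. The involution defines $\varphi_n^*,\chi_n^*,\theta_n^*$ on the plane $x=0$. The \emph{axis data} are the values at $x=y=0$ of
\[
\varphi_n,\ \varphi_{n,x},\ \chi_n,\ \theta_n,\qquad \varphi^*_n,\ \varphi^*_{n,y},\ \chi^*_n,\ \theta^*_n,\qquad \gamma,\ \gamma_x,\ \alpha,\ \alpha_y.
\]

\noindent\textbf{The axis data determine the solution.} Take two holomorphic solutions with the same axis data, and let $\delta$ denote their difference. Call a function $d$-flat if its derivatives in $x,y$ of order at most $d$ vanish at $x=y=0$. We claim that for every $d\ge1$:
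\begin{itemize}
\item $\delta p,\delta q,\delta\gamma,\delta\alpha$ and all $\delta\varphi_n,\delta\chi_n,\delta\varphi_n^*,\delta\chi_n^*$ are $d$-flat;
\item $\delta A,\delta B$ and all $\delta\theta_n,\delta\theta^*_n$ are $(d-1)$-flat.
\end{itemize}
For $d=1$ this follows from \eqref{rec} and \eqref{lin}. Assume it for $d$. Solve \eqref{rec} for $\varphi_{n,xx}$, $\chi_{n,x}$ and $\theta_{n,x}$. We find that $\delta\varphi_n,\delta\chi_n$ are $(d+1)$-flat and $\delta\theta_n$ is $d$-flat. For $n=0$ this means that $\p_x^d\delta A$, $\p_x^{d+1}\delta q$ and $\p_x^d\p_y\delta q$ vanish on the axis.

By \eqref{DS} and \eqref{AB}, the functions $\lambda\,\delta q_{xx}+\mu\,\delta q_{yy}$ and $\delta A_y$ are $(d-1)$-flat. Hence $\delta q$ is $(d+1)$-flat and $\delta A$ is $d$-flat. By \eqref{lin}, $\delta\gamma_y$ is $d$-flat and $\delta\gamma_{xx}$ is $(d-1)$-flat, so $\delta\gamma$ is $(d+1)$-flat. The involution completes the induction. Therefore the two solutions coincide.

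\medskip\noindent\textbf{Growth of the axis data.} We use Ovsyannikov's method of scales of norms. For $0<r\le R$ let $\|\cdot\|_r$ be the supremum norm on $\{|x|<r,\ |s|<rR\}$. Suppose that a linear operator satisfies
\begin{equation}\label{ovs}
\|\mathcal LZ\|_{r'}\le\Big(\frac{C}{r-r'}+M\Big)^j\|Z\|_r,\qquad r'<r.
\end{equation}
Divide $[R/2,R]$ into $n$ equal parts and use $h^l\le l!\exp h$. This gives
\begin{equation}\label{ovs2}
\|\mathcal L^nZ\|_{R/2}\le\Big(\frac{2Cn}R+M\Big)^{jn}\|Z\|_R\le\exp\Big(\frac{MR}{2C}\Big)\,(jn)!\,\Big(\frac{6C}R\Big)^{jn}\|Z\|_R.
\end{equation}
The rate $6C/R$ does not depend on $M$.

The second line of \eqref{rec} can be written as
\[
\varphi_{n+1}=\frac{\varphi_{n,x}-\varphi_{n,x}|_{x=0}}2+\frac1{2\lambda}\int_0^x\big(\varphi_{n,s}+\lambda A\varphi_n-\mu p\theta_n+\mu p_y\chi_n\big)dx'.
\]
By Cauchy's inequalities, the map $(\varphi_n,\chi_n,\theta_n)\mapsto(\varphi_{n+1},\chi_{n+1},\theta_{n+1})$ satisfies \eqref{ovs} with $j=1$ and $C=1+1/|\lambda|$. The solution enters only through $M$. Hence there is $\rho=c_1R$, with $c_1=c_1(\lambda,\mu)>0$, such that the axis data with index $n$ are $O(n!\,(2\rho)^{-n})$ uniformly for $|s|\le\rho^2$.

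\medskip\noindent\textbf{The approximating solutions.} Fix $k\ge1$ and let $N=2k+1$. We take the following columns.
\begin{itemize}
\item The first $k$ entries of $a$ are $\exp(\lambda s\p_x^2)x^i$, $0\le i<k$, and the others are zero.
\item The entries $k+1,\dots,2k$ of $b$ are $\exp(-\mu s\p_y^2)y^i$, $0\le i<k$, and the others are zero.
\item $\e$ is the last basis vector.
\end{itemize}
At $x=y=0$ the columns $\p_x^na$, $\p_y^nb$ ($n<k$) and $\e$ form a basis for every $s$. Define four rows depending on $s$ by prescribing their products with this basis:
\[
\begin{array}{c|ccc}
&\p_x^na&\p_y^nb&\e\\\hline
\kappa^0&0&\chi_n^*&\gamma\\
\kappa^1&\varphi_{n,x}&\theta_n^*&\gamma_x\\
\nu^0&\chi_n&0&\alpha\\
\nu^1&\theta_n&\varphi^*_{n,y}&\alpha_y
\end{array}
\]
Let the invertible matrix $\Omega_0(s)$ solve the linear equation
\[
\Omega_0'=\big\{\lambda(a_x\kappa^0-a\kappa^1)+\mu(b\nu^1-b_y\nu^0)\big\}\big|_{x=y=0}\,\Omega_0,\qquad \Omega_0(0)=I.
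\]
Let $\ta$ solve $\ta_s=-\lambda\ta_{xx}$ with $\ta=\kappa^0\Omega_0$ and $\ta_x=\kappa^1\Omega_0$ at $x=0$. Its Taylor series in $x$ converges for all $x$ by Cauchy's inequalities. Define $\tb$ in the same way from $\nu^0,\nu^1$.

Then \eqref{Om} has a solution with $\Omega(0,0,s)=\Omega_0(s)$. Since $\kappa^0a=\nu^0b=0$ on the axis, we have there $(\kappa,\kappa_x,\nu,\nu_y)=(\kappa^0,\kappa^1,\nu^0,\nu^1)$. So this Gram solution has the prescribed values of $\gamma,\gamma_x,\alpha,\alpha_y$ and the prescribed axis data for $n<k$.

\medskip\noindent\textbf{Convergence.} The size of $\Omega$ grows with $k$, so we pass to the $2\times3$ matrix
\[
F(z,\zeta,s)=\begin{pmatrix}\ta(z,s)\\\tb(z,s)\end{pmatrix}\Omega_0^{-1}\big(a(\zeta,s),\ b(\zeta,s),\ \e\big).
\]
Let $\hat F$ consist of its first two columns, and put $\Lambda=\operatorname{diag}(\lambda,-\mu)$, $\Lambda'=\operatorname{diag}(\lambda,-\mu,0)$. From \eqref{heat} and \eqref{Om} we get
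\begin{equation}\label{ric}
\Lambda F_{zz}=F_{\zeta\zeta}\Lambda'-F_s-\hat F_\zeta(z,0)\Lambda F(0,\zeta)+\hat F(z,0)\Lambda F_z(0,\zeta).
\end{equation}
The entries of $F(0,\zeta)$ and $F_z(0,\zeta)$ are read off from the table. Each is either independent of $k$ or a partial sum $\sum_{n<k}\beta_n(s)\zeta^n/n!$, where the $\beta_n$ are axis data. So they converge uniformly for $|\zeta|\le\rho$, $|s|\le\rho^2$ as $k\to\infty$.

Regard these two matrices as known coefficients. Then \eqref{ric} is linear, and it gives
\[
\p_z^{n+2}F|_{z=0}=\mathcal L_k\big(\p_z^nF|_{z=0}\big).
\]
In the norms on $\{|\zeta|<r,\ |s|<r\rho\}$, the operator $\mathcal L_k$ satisfies \eqref{ovs} with $j=2$. Here $C$ depends only on $\lambda,\mu$, and $M$ does not depend on $k$. Each Taylor coefficient of $F$ in $z$ converges as $k\to\infty$, and \eqref{ovs2} provides a common majorant. Hence $F$ converges uniformly for $|z|,|\zeta|\le2cR$, $|s|\le(2cR)^2$, with some $c=c(\lambda,\mu)\in(0,1/2)$.

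The solution is recovered from $F$ by an integral equation of the Zakharov--Shabat type \cite{ZS}. We have $\Omega=\Omega_0+\int_0^xa\ta\,d\zeta+\int_0^yb\tb\,d\zeta$. So for any column $d$ the functions $\psi_1(z)=\ta(z)\Omega^{-1}d$ and $\psi_2(z)=\tb(z)\Omega^{-1}d$ satisfy
\[
\begin{pmatrix}\psi_1(z)\\\psi_2(z)\end{pmatrix}
+\int_0^x\begin{pmatrix}F_{11}\\F_{21}\end{pmatrix}\psi_1(\zeta)\,d\zeta
+\int_0^y\begin{pmatrix}F_{12}\\F_{22}\end{pmatrix}\psi_2(\zeta)\,d\zeta
=\begin{pmatrix}\ta(z)\\\tb(z)\end{pmatrix}\Omega_0^{-1}d.
\]
The integrals are taken along segments. For $d=\e$, $\p_x^na$ or $\p_y^nb$, the right-hand side is a column of $F$ or a $\zeta$-derivative of a column. The Fredholm determinant of this system is $\det\Omega/\det\Omega_0$. It converges inside $\mathcal D_{2cR}$ to a holomorphic function $\Delta$ with $\Delta(0,0,s)=1$.

Where $\Delta\ne0$, the quantities $\kappa d=\psi_1(x)$ and $\nu d=\psi_2(y)$ converge locally uniformly. Hence so do $p,q,A,B,\gamma,\alpha$ and the terms of the sequences \eqref{rec} of the Gram solutions. The limit satisfies all the equations and has the prescribed axis data. Therefore it is the given solution. In particular,
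\[
2(\ln\Delta)_{xx}=A,\qquad 2(\ln\Delta)_{yy}=B,\qquad (\ln\Delta)_{xy}=-pq.
\]
Fix $s$ and restrict $\Delta$ to a complex line through $x=y=0$. The restriction is not identically zero, and the second derivative of its logarithm is holomorphic. A zero would produce a double pole. So $\Delta$ has no zeros, and we obtain the following lemma.

\begin{lemma}\label{key}
The functions $p,q,A,B,\gamma,\alpha$ are uniform limits near $\mathcal D_{cR}$ of the corresponding functions built from Gram data with $A_0=B_0=0$ and $\det\Omega\ne0$. If $\lambda,\mu$ are real and the solution is real at real points, then so are the data.
\end{lemma}

Now start from a solution of \eqref{cs2}, so that $\alpha$ and $\gamma$ have no zeros by Lemma~\ref{gauge}. Replace $\ta$ by the sum of its Taylor terms $x^is^l$ with $i+2l\le d$, and treat $\tb$ in the same way. These polynomials solve the same heat equations and converge as $d\to\infty$. A small perturbation makes the data nondegenerate. This proves our second main result.

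\begin{theorem}\label{analytic}
Let $\lambda\mu\ne0$. There is $c>0$, depending only on $\lambda$ and $\mu$, with the following property. Every solution $(u,v,U,V)$ of \eqref{cs2} holomorphic near $\mathcal D_R$ is a uniform limit on $\mathcal D_{cR}$ of rational chain solutions regular on $\mathcal D_{cR}$. In particular, every analytic solution is such a limit near each point, and every entire solution is such a limit on each compact subset of $\mathbb C^3$.
\end{theorem}

\section{Smooth solutions of the first coupled system}

We return to real smooth solutions of \eqref{cs1} on a compact box $\Pi$. By Theorem~\ref{general} it suffices to approximate a regular Gram solution with polynomial $b,\tb$ and an arbitrary smooth potential $A_0(x,t)$. The task is to remove this potential.

\medskip\noindent\textbf{Approximation of the potential.} Call $A_1(x,t)$ \emph{removable} on a rectangle if $A_1=2(\ln\det\Omega^0)_{xx}$, where $\det\Omega^0\ne0$ and
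\[
\Omega^0_x=a^0\ta^0,\qquad \Omega^0_t=a^0_x\ta^0-a^0\ta^0_x,\qquad a^0_t=a^0_{xx},\qquad \ta^0_t=-\ta^0_{xx}.
\]
Let $A(x,t)$ be a real polynomial. Apply Lemma~\ref{key} with $\lambda=\mu=1$, $p=q=B=\gamma=\alpha=0$ and large $R$. In its construction $\nu^0=\nu^1=0$, so $\tb=0$ and the approximating potentials are removable. Since polynomials are dense, removable potentials are dense in the smooth functions on any compact rectangle.

Choose a rectangle $Q'$ containing $Q$ in its interior. Extend $A_0$ and $a$ to smooth functions with compact support inside $Q'$. Let the potentials $A_k$ be removable on $Q'$ and tend to $A_0$ in $C^\infty(Q')$.

The function $h=a_t-a_{xx}-A_0a$ vanishes on $Q$. Its dilations $h_k(x,t)=h\big(\frac{kx}{k+1},\frac{kt}{k+1}\big)$ vanish near $Q$ and tend to $h$ in $C^\infty$. Let $\beta$ be a cut-off function supported in $Q'$ and equal to $1$ near $Q\cup\operatorname{supp}A_0$. Solve the Cauchy problem
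\[
(\p_t-\p_x^2-\beta A_k)\,a_k=h_k,\qquad a_k=0\ \text{ for large negative }t.
\]
The standard energy estimates give $a_k\to a$ in $C^\infty(Q)$. Near $Q$ the column $a_k$ solves the homogeneous equation with the potential $A_k$. We treat $\ta$ in the same way with time reversed, and keep $b,\tb,\e,\Omega(0)$ unchanged. The resulting Gram solutions converge in $C^\infty(\Pi)$.

We may therefore assume that the potential is a removable one, $A_1$, and that $a,\ta$ solve their equations on an open rectangle containing $Q$.

\medskip\noindent\textbf{Removal of the potential.} Here we compose two binary Darboux transformations. Put
\[
\kappa^0=\ta^0(\Omega^0)^{-1},\qquad \kappa^*=(\Omega^0)^{-1}a^0,\qquad \sigma=\kappa^0a^0,
\]
so that $A_1=2\sigma_x$. By the computation of Section~3 and its transpose, the pair $(\kappa^*,\kappa^0)$ solves \eqref{fg} with the potential $A_1$. Define
\begin{gather*}
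L=[a,\kappa^0],\qquad L'=[\kappa^*,\ta],\qquad
E=\begin{pmatrix}I&0\\L&I\end{pmatrix},\qquad E'=\begin{pmatrix}I&L'\\0&I\end{pmatrix},\\
\hat\Omega=E\begin{pmatrix}\Omega^0&0\\0&\Omega\end{pmatrix}E',\qquad
\hat a=E\begin{pmatrix}a^0\\a\end{pmatrix},\qquad \check a=(\ta^0,\ta)E'.
\end{gather*}
Extend $b,\tb,\e$ by zeros in the first block. The new data have zero potential, because
\[
(\p_t-\p_x^2)(a+La^0)=(A_1-2\sigma_x)a=0,\qquad
(\p_t+\p_x^2)(\ta+\ta^0L')=(2\sigma_x-A_1)\ta=0.
\]
Equations \eqref{Om} for $\hat\Omega$, with $\hat a,\check a$ in place of $a,\ta$, follow block by block from
\begin{gather*}
E^{-1}d\hat\Omega\,E'^{-1}=\begin{pmatrix}d\Omega^0&\Omega^0dL'\\dL\,\Omega^0&d\Omega\end{pmatrix},\qquad
E^{-1}\hat a_x=\begin{pmatrix}a^0_x\\a_x+\sigma a\end{pmatrix},\\
\check a_xE'^{-1}=(\ta^0_x,\ \ta_x+\sigma\ta),\qquad
\Omega^0\kappa^*_x=a^0_x-\sigma a^0,\qquad \kappa^0_x\Omega^0=\ta^0_x-\sigma\ta^0.
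\end{gather*}
Finally, $\det\hat\Omega=\det\Omega^0\det\Omega$ and
\[
\hat\Omega^{-1}\begin{pmatrix}0\\\e\end{pmatrix}=E'^{-1}\begin{pmatrix}0\\\Omega^{-1}\e\end{pmatrix}.
\]
So the new data are regular on $\Pi$ and give the same functions \eqref{gram}.

\medskip\noindent\textbf{Passage to polynomials.} We use Malgrange's theorem \cite[Theorem 7.3.6]{Hor}. On an open convex set, every smooth solution of a linear equation with constant coefficients is a $C^\infty$ limit of linear combinations of exponential-polynomial solutions.

Exponential-polynomial solutions of the heat equation are entire, so they are limits of heat polynomials, as in Section~\ref{san}. Taking real parts, we approximate $\hat a$ and $\check a$ in $C^\infty(Q)$ by real polynomial solutions. We keep $\hat\Omega(0)$ and then make the data nondegenerate by Theorem~\ref{finite}. Regularity on $\Pi$ survives these small changes. We arrive at the main result of the paper.

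\begin{theorem}\label{smooth}
Every real smooth solution $(u,v,V)$ of \eqref{cs1} on a compact box $\Pi$ is a limit in $C^\infty(\Pi)$ of real rational chain solutions that are regular on $\Pi$.
\end{theorem}

\section*{Conclusion}

Large families of exact solutions are known for many equations of this class. For the related Boiti--Leon--Pempinelli system, for instance, Laplace transformations give solutions parametrized by solutions of a heat equation with a potential \cite{MP}. Approximation by explicit solutions has also been studied in other settings. The closest results known to us are the Runge type theorems for the Burgers equation \cite{GT}, the density of the points giving rational solutions in the Segal--Wilson Grassmannian \cite{SW}, and the jet density of finite-gap solutions of certain $1+1$ dimensional systems \cite{QS}.

Here we have shown that for \eqref{cs1} the finite reductions of the Volterra chain approximate every smooth solution on a box, and we have found the general solution of this system. For \eqref{cs2} the approximation is proved for analytic solutions. We do not know whether it extends to all smooth solutions of \eqref{cs2}, or whether the constant $c$ in Theorem~\ref{analytic} can be taken equal to $1$.

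\begin{thebibliography}{99}\small

\bibitem{LSY} A.N. Leznov, A.B. Shabat, R.I. Yamilov. {\it Canonical transformations generated by shifts in nonlinear lattices} // Phys. Lett. A \textbf{174}, 397--402 (1993).

\bibitem{SY} A.B. Shabat, R.I. Yamilov. {\it To a transformation theory of two-dimensional integrable systems} // Phys. Lett. A \textbf{227}, 15--23 (1997).

\bibitem{HK} I.T. Habibullin, A.R. Khakimova. {\it Construction of exact solutions of nonlinear PDE via dressing chain in 3D} // Ufa Math. J. \textbf{16}:4 (2024); arXiv:2412.02226.

\bibitem{GH} R.N. Garifullin, I.T. Habibullin. {\it On a class of exact solutions of the Ishimori equation} // arXiv:2412.18195.

\bibitem{HK25} I.T. Habibullin, A.R. Khakimova. {\it On the construction of solutions of the Davey--Stewartson I equation using an open Toda chain} // arXiv:2505.20786.

\bibitem{LY} A.N. Leznov, E.A. Yuzbashyan. {\it Multi-soliton solutions of the two-dimensional matrix Davey--Stewartson equation} // Nucl. Phys. B \textbf{496}, 643--653 (1997).

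\bibitem{LSS} A.N. Leznov, M.V. Saveliev, V.G. Smirnov. {\it General solutions of the two-dimensional system of Volterra equations which realize the B\"acklund transformation for the Toda lattice} // Theor. Math. Phys. \textbf{47}:2, 417--422 (1981).

\bibitem{FS} A.S. Fokas, P.M. Santini. {\it Dromions and a boundary value problem for the Davey--Stewartson 1 equation} // Physica D \textbf{44} (1990).

\bibitem{GN} C.R. Gilson, J.J.C. Nimmo. {\it A direct method for dromion solutions of the Davey--Stewartson equations and their asymptotic properties} // Proc. R. Soc. Lond. A \textbf{435}, 339--357 (1991).

\bibitem{Oevel} W. Oevel. {\it Darboux theorems and Wronskian formulas for integrable systems I. Constrained KP flows} // Physica A \textbf{195}, 533--576 (1993).

\bibitem{ANP} H. Aratyn, E. Nissimov, S. Pacheva. {\it Multi-component matrix KP hierarchies as symmetry-enhanced scalar KP hierarchies and their Darboux--B\"acklund solutions} // arXiv:solv-int/9904024.

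\bibitem{GK} I.C. Gohberg, M.G. Krein. {\it Theory and applications of Volterra operators in Hilbert space}. Amer. Math. Soc., Providence (1970).

\bibitem{ZS} V.E. Zakharov, A.B. Shabat. {\it A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem. I} // Funct. Anal. Appl. \textbf{8}:3, 226--235 (1974).

\bibitem{Hor} L. H\"ormander. {\it The analysis of linear partial differential operators I}. Springer, Berlin (1983).

\bibitem{MP} D.S. Maltseva, R.O. Popovych. {\it Point-symmetry pseudogroup, Lie reductions and exact solutions of Boiti--Leon--Pempinelli system} // arXiv:2103.08734.

\bibitem{GT} P.M. Gauthier, N. Tarkhanov. {\it Rational approximation for a quasilinear parabolic equation} // arXiv:0709.3569.

\bibitem{SW} G. Segal, G. Wilson. {\it Loop groups and equations of KdV type} // Publ. Math. IHES \textbf{61}, 5--65 (1985).

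\bibitem{QS} M. Quaschner, W. Steneker. {\it Jet-density of finite-gap solutions for classes of BKM systems} // arXiv:2604.16233.

\end{thebibliography}
\end{document}
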